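\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The Boltzmann equation for force-driven Poiseuille flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rarefied gas driven along a plane channel or a pipe by a constant force of size $\e$, with diffuse reflection at the wall and any fixed Knudsen number. The collision kernel has angular cutoff and behaves like $|v-v_*|^\gamma$ with $-2<\gamma\le1$. We determine for which $\gamma$ a weak force sustains a steady flow. In a channel, a stable non-negative steady flow exists if $\gamma\ge-1$, whereas for $\gamma<-1$ there is no non-trivial steady state of finite mass, however weak the force. In a pipe, a stable steady flow exists in the whole range. We also bound its tail from both sides. The mass carried by speeds above $R$ decays like $\exp(-cR^{1+\gamma}/\e)$ for $-1<\gamma<1$, like $R^{-c/\e}$ for $\gamma=-1$, and like $R^{-1}$ for $\gamma<-1$. In the last case the steady flow has infinite energy. The construction uses a Caflisch-type decomposition whose large-velocity part has zero inflow, together with an anisotropic weight that follows the runaway particles.
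\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The flow induced in a channel or a pipe by a uniform force parallel to the wall is, together with Couette flow and heat transfer, a standard example of a steady gas out of equilibrium. For perturbative and numerical studies see \cite{TS,ATN} and the monograph \cite{GS}. Esposito, Lebowitz and Marra \cite{ELM} constructed this flow in a slab for hard spheres at small Knudsen number. Steady states of hard spheres under a small force were later obtained in bounded domains \cite{EGKM18} and, recently, in $\R^3$ \cite{DN}. Without a force much more is available: see \cite{EGKM13,Me} for non-isothermal walls, \cite{DHWZ} for soft potentials with such walls, and \cite{LLZZ} for soft potentials with a time-periodic source.

Hard spheres are special in the presence of a force. If the perturbation of a Maxwellian is measured with a Gaussian weight, the force produces a term of size $\e|v|$. The collision frequency is of size $|v|^\gamma$, and it absorbs this term only when $\gamma=1$. To our knowledge, the existence of the Poiseuille flow has remained open for $\gamma<1$. For soft potentials the answer is not clear even formally. In the linear theory of charged particles in a background medium, a steady state under a constant field requires the collision frequency to be non-integrable along the field \cite{CP,FMP,Po}, which here means $\gamma\ge-1$. A wall, however, intercepts almost every runaway particle, and in the nonlinear equation the runaway particles also collide with each other.

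A similar growth in velocity occurs in shear flows. It was handled by Caflisch's decomposition \cite{Ca} for uniform shear flow in \cite{DL}, for plane Couette flow in \cite{DLY,CZ}, and for Taylor--Couette flow by Duan, Wang and Wang \cite{DWW}. Our starting point is the form of the decomposition stressed in \cite{DWW}: the large-velocity part receives no particles from the wall, and its outgoing flux is handed to the other part. The existence theorems of \cite{DL,DLY,DWW} give polynomial upper bounds in velocity. They do not decide whether the steady state is really heavier than a Gaussian.

In this paper we settle the existence problem for the Poiseuille flow under a weak force for all $-2<\gamma\le1$, in both geometries, and we identify the order of its tail. In particular, we obtain stable steady states whose tails are algebraic from below as well as from above.

\subsection{Reformulation of problem}
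The gas occupies one of the domains
\[
\Omega=\T^2\times(0,1)\quad\text{(channel)},\qquad \Omega=\T\times\omega\quad\text{(pipe)},
\]
where the periods are arbitrary and $\omega\subset\R^2$ is a bounded connected open set with $C^2$ boundary. The outward normal $\bn$ is orthogonal to $e_1$. We write $u_\perp=(u_2,u_3)$ for $u\in\R^3$, and $p=v_\perp$. For $\e>0$ we study
\begin{align}
&\partial_tF+v\cdot\nabla_xF+\e\,\partial_{v_1}F=Q(F,F),\label{BE}\\
&F|_{\bn\cdot v<0}=\mu_w(v)\,j[F],\qquad j[F]=\int_{\bn\cdot u>0}F\,(\bn\cdot u)\dd u\quad\text{on }\partial\Omega.\label{BC}
\end{align}
Here $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\mu_w=\sqrt{2\pi}\mu$. The collision operator is $Q(F,G)=Q^+(F,G)-\nu(F)G$, where
\[
Q^+(F,G)=\iint|v-v_*|^\gamma b\,F(v_*')G(v')\dd\sigma\dd v_*,\qquad
\nu(F)=\iint|v-v_*|^\gamma b\,F(v_*)\dd\sigma\dd v_*,
\]
and $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ with $\sigma\in\mathbb S^2$. The factor $b$ is a function of the angle between $\sigma$ and $v-v_*$. We assume
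\[
-2<\gamma\le1,\qquad 0<b_0\le b\le b_1<\infty .
\]

Fix $\rho>0$, which plays the role of the inverse Knudsen number. Put $M=\rho\mu$ and $\nu=\nu(M)$, so that $c_0\br v^\gamma\le\nu\le C\br v^\gamma$ with $c_0>0$. For $F=M+f$, equation \eqref{BE} becomes
\begin{equation}\label{pert}
\partial_tf+v\cdot\nabla_xf+\e\partial_{v_1}f+\nu f=Kf+Q(f,f)+\e v_1M,
\end{equation}
where $Kf=Q^+(M,f)+Q^+(f,M)-M\nu(f)$. The boundary condition for $f$ is again \eqref{BC}.

Functions are Borel and are defined at every point of
\[
\mathcal D=\{(x,v):\ p\ne0,\ \text{and either } x\in\Omega\ \text{or}\ x\in\partial\Omega,\ \bn\cdot v>0\}.
\]
The backward characteristic from $(x,v)$ is
\[
X(s)=x-sv+\tfrac12\e s^2e_1,\qquad V(s)=v-\e se_1 .
\]
It first meets the wall at a time $t_b=t_b(x,v)\in(0,\infty]$, which does not depend on $\e$. The solution of the transport equation with damping $a$, source $S$, inflow $\mu_wJ$ and datum $f_0$ at time $t_0$ is
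\begin{equation}\label{mild}
\begin{aligned}
f(t,x,v)={}&\one_{t_b>t-t_0}P(t-t_0)\,f_0(X(t-t_0),V(t-t_0))\\
&+\one_{t_b\le t-t_0}P(t_b)\,\mu_w(V(t_b))\,J(t-t_b,X(t_b))\\
&+\int_0^{\min\{t_b,\,t-t_0\}}P(s)\,S(t-s,X(s),V(s))\dd s,
\end{aligned}
\end{equation}
where $P(s)=\exp\big(-\int_0^sa(t-s',X(s'),V(s'))\dd s'\big)$. A \emph{solution} of \eqref{BE}--\eqref{BC} is a function $F$ that satisfies \eqref{mild} with $a=\nu(F)$, $S=Q^+(F,F)$ and $J=j[F]$. Along each characteristic this is a linear ordinary differential equation, so terms may be moved freely between the damping and the source.

\subsection{Main results}
Let $g(v)=e^{-|v|^2/3}$. We distinguish two cases, each with a weight $m$ for solutions and a factor $\vartheta$ for sources.

\smallskip\noindent\emph{Case I: $-1\le\gamma\le1$, channel or pipe.} With a large number $k$, fixed in Lemma \ref{coll}, set
\[
m=\br v^{-k}e^{-\varphi(|v|)},\qquad \varphi(r)=\int_0^r\min\Big\{\frac{2s}3,\frac{c_0\br s^\gamma}{4\e}\Big\}\dd s,\qquad \vartheta=\br v^\gamma .
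\]
\noindent\emph{Case II: $-2<\gamma<-1$, pipe.} Set
\[
m=g+\e\beta,\qquad \beta=(1+\br v|p|)^{-3},\qquad \vartheta=\br v^\gamma+|p|+\e\br v^{-3-\gamma}.
\]
In both cases $\|f\|=\sup_{\mathcal D}|f|/m$ and $\|S\|_\vartheta=\sup|S|/(\vartheta m)$. Unless a subscript says otherwise, constants may depend on $\Omega,\rho,\gamma,b$, but not on $\e$.

\begin{theorem}\label{thm1}
In Case I or Case II, there are $\e_0,\eta_1,C>0$ such that for $0<\e\le\e_0$ the problem \eqref{BE}--\eqref{BC} has exactly one stationary solution $F_s$ with mass $\rho|\Omega|$ and $\|F_s-M\|\le\eta_1$. It is non-negative, does not depend on the periodic variables, and satisfies $\|F_s-M\|\le C\e$.
\end{theorem}

The flow is stable under three-dimensional perturbations.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, there is $\eta_0>0$ with the following property. If $F_0\ge0$ has mass $\rho|\Omega|$ and $\|F_0-M\|\le\eta_0$, then \eqref{BE}--\eqref{BC} has exactly one global solution with datum $F_0$ and $\sup_t\|F(t)-M\|\le\eta_1$. It is non-negative, and
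\[
\sup_{t\ge0}\|F(t)-F_s\|\le C\|F_0-F_s\|,\qquad \lim_{t\to\infty}\|F(t)-F_s\|_{L^1(\Omega\times\R^3)}=0 .
\]
If $\gamma\ge0$, then $\|F(t)-F_s\|\le Ce^{-\lambda t}\|F_0-F_s\|$ for some $\lambda>0$.
\end{theorem}

To describe the tail, put $\mathfrak m(R)=\int_\Omega\int_{|v|\ge R}F_s\dd v\dd x$ and $\Psi(R)=\int_0^R\br r^\gamma\dd r$.

\begin{theorem}\label{thm3}
Let $F_s$ be given by Theorem \ref{thm1}.

{\rm(a)} If $-1\le\gamma<1$, then
\[
\frac c\e\le\liminf_{R\to\infty}\frac{-\log\mathfrak m(R)}{\Psi(R)}\le\limsup_{R\to\infty}\frac{-\log\mathfrak m(R)}{\Psi(R)}\le\frac C\e .
\]
In particular $F_s$ has no Gaussian upper bound, and for $\gamma=-1$ its moments of order greater than $C/\e$ are infinite.

{\rm(b)} In Case II, $c_\e R^{-1}\le\mathfrak m(R)\le CR^{-1}$ for $R\ge1$, with $c_\e>0$. In particular $\iint|v|F_s\dd v\dd x=\infty$.
\end{theorem}

In the one remaining case there is no steady flow. This statement needs neither smallness nor pointwise bounds.

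\begin{theorem}\label{thm4}
Let $\Omega$ be the channel, let $-2<\gamma<-1$, and let $\e>0$ be arbitrary. The only non-negative stationary solution of \eqref{BE}--\eqref{BC} in $L^1(\Omega\times\R^3)$ is $F=0$.
\end{theorem}

\begin{remark}
The new part of Theorems \ref{thm1}--\ref{thm2} is the range $\gamma<1$. We obtain no rate of convergence for $\gamma<0$, and $\e_0$ is not explicit. The range $\gamma\le-2$ is not treated. There the integral $\int\br r^{-3-\gamma}\dd r$, which measures the collisions among runaway particles, diverges.
\end{remark}

We now describe the main points of the proof.

\smallskip
(i) In a pipe, a particle with transverse velocity $p$ flies for a time of order at most $1/|p|$, and so it gains a speed of order at most $\e/|p|$. Hence $1+\br v|p|$ changes by a bounded factor during one flight, whatever the collision frequency. This leads to the weight $\beta$, which does not decay along the axis. Such a weight is unavoidable: for $\gamma<-1$ we show that $F_s$ does not tend to zero there.

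\smallskip
(ii) Since $\beta$ is preserved only up to a factor, its estimate should not be iterated over reflections. Following \cite{DWW}, we split $f=f_1+f_2$, give $f_1$ zero inflow, and let $f_2$ carry the whole re-emission. Then $f_1$ is estimated along a single flight, and $f_2$ sees only the wall flux and the values of $Kf$ at bounded velocities.

\smallskip
(iii) These two quantities are usually controlled through an $L^2$ estimate \cite{Guo10,EGKM13,DWW}. We use instead a compactness argument as $\e\to0$, in the spirit of the indirect arguments of \cite{Guo10}. The $L^2$ structure is then needed only for the limit, which is bounded by a Gaussian. Non-negativity comes from the evolution problem, as in \cite{EGKM13,DWW}.

\smallskip
(iv) In a channel, collisions create particles with $|v_3|\sim\delta$ at a rate of order $\delta$. If $\gamma<-1$, a fixed fraction of them survives for a time of order $1/\delta$. Every dyadic range of $\delta$ then holds a fixed amount of mass, which proves Theorem \ref{thm4}.

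\smallskip
The paper is organized as follows. Section \ref{sec2} sets up the linearized problem. Sections \ref{sec3} and \ref{sec4} contain the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorems \ref{thm3} and \ref{thm4} in Sections \ref{sec6} and \ref{sec7}. The collision estimates are proved in Appendix \ref{app}.

\smallskip
\emph{Notations.} We write $\br v=(1+|v|^2)^{1/2}$, and $A\lesssim B$ means $A\le CB$. The gain operator with $b\equiv1$ is denoted by $\cG$. It is symmetric, and $|Q^+(F,G)|\le b_1\cG(|F|,|G|)$. We put $\bar Kr=2b_1\cG(M,r)+M\nu(r)$, so that $|Kf|\le\bar K|f|$. For a function $r$ of $v$ alone,
\[
\|r\|_*=\big\|(1+|p|+\br v^\gamma)\,r\big\|_{L^1}+\|r\|_{L^4}.
\]
Finally, $\cV_n=\{v:|v|\le n,\ |p|\ge1/n\}$. A function has \emph{zero mass} if its integral over $\Omega\times\R^3$ vanishes at each time.

\section{The linearized system}\label{sec2}

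In Sections \ref{sec2}--\ref{sec6} we are in Case I or Case II, and $\e$ is small. We study
\begin{equation}\label{lin}
\partial_tf+v\cdot\nabla_xf+\e\partial_{v_1}f+\nu f=Kf+S,\qquad f|_{\bn\cdot v<0}=\mu_wj[f].
\end{equation}
Let $\cT(f_0,S,J)$ be the right-hand side of \eqref{mild} with $a=\nu$. A solution of \eqref{lin} is a function with $f=\cT(f(t_0),Kf+S,j[f])$ whose norm $\|f(t)\|$ is bounded on compact time intervals. Put $A(s)=\int_0^s\nu(V(s'))\dd s'$.

\begin{lemma}\label{flight}
There is $C_*\ge1$, independent of $k$, such that the following holds if $\e$ is small, depending on $k$. For $(x,v)\in\mathcal D$ and finite $s\in[0,t_b]$,
\begin{equation}\label{fl}
m(V(s))e^{-A(s)/2}\le C_*m(v),\qquad \int_0^{t_b}\vartheta(V(s'))e^{-A(s')/2}\dd s'\le C_* .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\int_0^\infty\br V^\gamma e^{-A/2}\dd s\le2/c_0$.

\emph{Case I.} If $\e k\le c_0/4$, then $\gamma\ge-1$ gives
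\[
\Big|\frac{\mathrm d}{\mathrm ds}\log m(V)\Big|\le\frac{\e k}{\br V}+\frac{c_0}4\br V^\gamma\le\frac{\nu(V)}2 .
\]
This proves \eqref{fl}.

\emph{Case II.} We have $|p|t_b\le D:=\operatorname{diam}\omega$. Also $\e\int_0^\infty\br V^{-3-\gamma}\dd s\le\int_\R\br r^{-3-\gamma}\dd r<\infty$. These give the second inequality. If $\e D\le1$, then $\br{V(s)}|p|$ and $\br v|p|$ differ by at most $1$, so $\beta(V(s))\le8\beta(v)$.

It remains to treat $g$. Let $R_\e=(c_0/2\e)^{1/(1-\gamma)}$. The function $g(V(s))e^{-A(s)/2}$ is non-increasing on any interval where $\br V\le R_\e$. On the other hand $\beta(u)\ge(2\br u^2)^{-3}$, so for small $\e$ we have $g(u)\le\e\beta(u)$ whenever $\br u\ge R_\e$. If $\br V<R_\e$ on $[0,s]$, then $g(V(s))e^{-A(s)/2}\le g(v)$. Otherwise let $s_*$ be the largest time in $[0,s]$ with $\br{V(s_*)}\ge R_\e$. Then
\[
g(V(s))e^{-A(s)/2}\le g(V(s_*))\le\e\beta(V(s_*))\le8\e\beta(v).\qedhere
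\]
\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{coll}
One can fix $k$ and $R\ge1$ so that for all small $\e$,
\begin{align}
&\cG(m,m)+m\nu(m)\le C\vartheta m,\label{c1}\\
&\bar Km\le\frac{\vartheta m}{4C_*^2}\quad\text{for }|v|\ge R,\label{c2}\\
&\sup_{|v|\le N}\big(\cG(m,r)+\nu(r)+\bar Kr\big)\le C_N\|r\|_*\quad\text{for all }r\ge0,\ N\ge1,\label{c3}\\
&\|m\|_*+\|\vartheta m\|_*\le C,\qquad \lim_{\e\to0}\|(m-g)_+\|_*=0.\label{c4}
\end{align}
\end{lemma}

From now on $k$ and $R$ are fixed in this way. We have $M+\mu_w\lesssim m$ and $|v|M\lesssim\vartheta m$. On $\{|v|\le R\}$, both $m$ and $\vartheta$ are bounded above and below by positive constants. Lemma \ref{flight} and \eqref{c1} give
\begin{gather}
\|\cT(f_0,S,J)(t)\|\le C_*\|f_0\|+C_*^2\sup\|S\|_\vartheta+C\sup|J|,\label{T}\\
\|Q^+(f,h)\|_\vartheta+\|\nu(f)h\|_\vartheta\le C\|f\|\,\|h\| .\label{bil}
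\end{gather}

\begin{lemma}\label{short}
There are $\tau,\Lambda>0$ such that, on any interval $[t_0,t_0+\tau]$, the norm $\tn f=\sup_t\|f(t)\|+\Lambda\sup|j[f]|$ satisfies
\begin{equation}\label{st}
\tn{\cT(f_0,Kh+S,j[h])}\le C\big(\|f_0\|+\sup\|S\|_\vartheta\big)+\tfrac12\tn h .
\end{equation}
Consequently, every solution of \eqref{lin} on $[0,L]$ obeys
\begin{equation}\label{finite}
\sup_{[0,L]}\|f\|\le C_L\Big(\|f(0)\|+\sup_{[0,L]}\|S\|_\vartheta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\cT(f_0,Kh+S,j[h])$ and $Z=\|f_0\|+\sup\|S\|_\vartheta$. Split $Kh$ at $|v|=R$. By \eqref{fl} and \eqref{c2},
\[
\sup\|f\|\le CZ+(\tfrac14+C\tau)\sup\|h\|+C\sup|j[h]| .
\]
Next we estimate the flux, using $|\bn\cdot v|\le|p|$. The source $Kh$ contributes at most $C\tau\sup\|h\|\int|p|\vartheta m\dd v$. The interior ball condition gives
\begin{equation}\label{tb}
t_b(y,v)\ge c\,(\bn(y)\cdot v)/|v|^2\qquad\text{for }y\in\partial\Omega,\ \bn(y)\cdot v>0 .
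\end{equation}
Hence the inflow contributes only through velocities with $\bn\cdot v\le C\tau|v|^2$, and there it has a Gaussian bound. Therefore, as $\tau\to0$,
\[
\sup|j[f]|\le CZ+C\tau\sup\|h\|+o(1)\sup|j[h]| .
\]
Take $\Lambda$ large and then $\tau$ small to get \eqref{st}. Since $|j[f]|\lesssim\|f\|$, we obtain \eqref{finite} by taking $h=f$ and iterating.
\end{proof}

\section{\emph{A priori} estimates at bounded velocities}\label{sec3}

In this section we control
\[
\ell[f](t)=\sup_{x\in\Omega,\ |v|\le R}|Kf(t,x,v)|+\sup_{y\in\partial\Omega}|j[f](t,y)| .
\]
We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Traces} \cite{CIP,Mi}. If $f$ and $(\partial_t+v\cdot\nabla_x)f$ are bounded, locally in $v$, then $f$ has traces on the wall, and Green's formula holds for $f$ and $f^2$. For a function given by \eqref{mild}, the outgoing trace is its boundary value and the incoming trace is $\mu_wJ$. The force changes nothing, because the substitution $(x,v)\mapsto(x+\frac12\e t^2e_1,v+\e te_1)$ removes it and preserves $\Omega$.
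\item[(F2)] \emph{Velocity averaging} \cite{DiL}. If $h,h_0,h_1$ are bounded in $L^2(\R\times\R^3\times\R^3)$ and $(\partial_t+v\cdot\nabla_x)h=h_0+\partial_{v_1}h_1$, then $\int h\psi\dd v$ is bounded in $H^{1/4}(\R\times\R^3)$ for each $\psi\in C_c^\infty(\R^3)$.
\item[(F3)] \emph{Coercivity} \cite{Guo03,Mo}. Let $h=f/M$, and let $\Pi$ be the orthogonal projection in $L^2(M\dd v)$ onto the span of $1,v,|v|^2$. Then $\nu f=Kf$ if $h=\Pi h$, and in general $\int(\nu f-Kf)h\dd v\ge c\int\br v^\gamma(h-\Pi h)^2M\dd v$.
\end{itemize}

\begin{lemma}\label{liou}
Let $f$ solve \eqref{lin} with $\e=0$ and $S=0$ for all $t<0$, in the sense of distributions and traces. If $|f|\le g$ and $f$ has zero mass for almost every $t$, then $f=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Energy.} Let $h=f/M$ and $E(t)=\iint h^2M\dd v\dd x$. Then $E$ is bounded, since $g^2/M$ is integrable. At the wall, the incoming value of $h$ is the mean of its outgoing values for the probability measure $\mu_w(\bn\cdot v)\dd v$. By Jensen's inequality, (F1) and (F3), $E$ is non-increasing and
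\[
\int_{-\infty}^0\iint\br v^\gamma(h-\Pi h)^2M\dd v\dd x\dd t<\infty .
\]
Along a subsequence, the shifts $f(\cdot-n)$ and their traces converge weakly-$*$. Passing to the limit in Green's formula, we see that the limit $Mh^\infty$ solves the same problem and has zero mass. By the last display, $h-\Pi h$ tends to zero locally in $L^2$ along the shifts. By (F2) and the bound $|f|\le g$, the part $\Pi h$ converges strongly. So the shifts converge in measure on bounded sets, and
\[
h^\infty=\mathsf a(t,x)+\mathsf b(t,x)\cdot v+\mathsf c(t,x)|v|^2 .
\]

\emph{Step 2. The limit vanishes.} We have $(\partial_t+v\cdot\nabla_x)h^\infty=0$, that is,
\[
\nabla\mathsf c=0,\qquad \partial_i\mathsf b_j+\partial_j\mathsf b_i=-2\,\partial_t\mathsf c\,\delta_{ij},\qquad \partial_t\mathsf b+\nabla\mathsf a=0,\qquad \partial_t\mathsf a=0 .
\]
Thus, after unfolding the periodic variables, $\mathsf b$ is affine and $\mathsf a$ is at most quadratic in $x$. The trace of $h^\infty$ is therefore its restriction to the wall. By the boundary condition it is constant in $v$ on a half-space, so $\mathsf b=0$ and $\mathsf c=0$ on $\partial\Omega$. Hence $\mathsf c\equiv0$. Then $\mathsf b(t,\cdot)$ is an infinitesimal rigid motion that vanishes on a surface, so $\mathsf b\equiv0$. Finally $\mathsf a$ is constant, and it is zero because the mass is zero.

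By dominated convergence, $\int_{-1}^0E(t-n)\dd t\to0$ along the subsequence. Since $E$ is non-increasing, $E\equiv0$.
\end{proof}

\begin{lemma}\label{memory}
For every $\delta>0$ there are $L,\eta>0$ with the following property. Let $0<\e\le\eta$, and let $f$ be a solution of \eqref{lin} on $[-L,0]$ with zero mass. Suppose that
\[
|f|\le g+r,\qquad |S|\le r
\]
for some function $r=r(v)\ge0$ with $\|r\|_*\le\eta$. Then $\ell[f](0)\le\delta$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\e_n\to0$ and solutions $f_n$ on $[-n,0]$, with sources $S_n$ and majorants $r_n$, such that $\|r_n\|_*\to0$ and $\ell[f_n](0)>\delta$. The fluxes $j_n=j[f_n]$ are uniformly bounded. By \eqref{c3}, so is $Kf_n$ on bounded sets of velocities. Below, ``locally'' means on sets that are bounded in $t$ and $v$. We divide the proof into four steps.

\emph{Step 1. Weak limit.} Along a subsequence, $f_n$ and its outgoing trace converge weakly in $L^2_{\rm loc}$ to functions bounded by $g$. Large velocities contribute uniformly little to the mass, to the flux and, by \eqref{c3}, to $Kf_n$ at bounded $v$. So we may pass to the limit in Green's formula, in the boundary condition and in the mass condition. The limit satisfies the hypotheses of Lemma \ref{liou}. Hence $f_n\rightharpoonup0$, and $j_n\rightharpoonup0$ weakly-$*$.

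By (F2), applied after localization, $\int f_n\psi\dd v\to0$ in $L^1_{\rm loc}$ for $\psi\in C_c^\infty$. For fixed $v$, the map $f\mapsto Kf(v)$ is integration against a kernel that lies in $L^1(g\dd w)$, by \eqref{c3}. Approximate this kernel by test functions, and use \eqref{c3} for the part of $f_n$ bounded by $r_n$. This gives $Kf_n(\cdot,\cdot,v)\to0$ in $L^1_{\rm loc}$ for each $v$. By dominated convergence,
\begin{equation}\label{Kn}
Kf_n\to0\quad\text{in }L^1_{\rm loc}\text{ with respect to }(t,x,v).
\end{equation}

\emph{Step 2. Truncation.} Fix $N,T\ge1$. Formula \eqref{mild}, started at time $t-T$, reads $f_n=B_n+I_n+e_n$, where
\begin{align*}
B_n&=\one_{t_b\le T}\,e^{-A(t_b)}\mu_w(V(t_b))\,j_n(t-t_b,X(t_b)),\\
I_n&=\int_0^{\min\{t_b,T\}}e^{-A(s)}Kf_n(t-s,X(s),V(s))\dd s,\\
|e_n|&\le e^{-A(T)}(g+r_n)(V(T))+\int_0^Tr_n(V(s))\dd s .
\end{align*}
The bound for $e_n$ depends on $v$ only. Its integral over $\{|v|\le N\}$ is at most $Ce^{-c_NT}+o(1)$ as $n\to\infty$, with $c_N>0$. Moreover,
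\[
\int_{|v|>N}(1+|p|)|f_n|\dd v\le\int_{|v|>N}(1+|p|)g\dd v+o(1).
\]
We let $n\to\infty$, then $T\to\infty$, then $N\to\infty$. So in each claim below it suffices to treat $B_n$ and $I_n$ on $\{|v|\le N\}$, with $N$ and $T$ fixed.

\emph{Step 3. Convergence in $L^1_{\rm loc}$.} The flow preserves $\mathrm dx\dd v$. Parametrizing a flight from either end gives $\mathrm dx\dd v=|\bn\cdot v|\dd S\dd v\dd s$. So \eqref{Kn} implies that $I_n\to0$ in $L^1_{\rm loc}$, both in the interior and on the outgoing boundary with its flux measure.

Consider the flux of $B_n$ at $y\in\partial\Omega$. By \eqref{tb}, the velocities with $t_b\le s_0$ contribute $O(s_0)$, uniformly in $n$. For the others, unfold the periodic variables and use $(s,y')=(t_b,X(t_b))$ as coordinates. Then
\[
v=\frac{y-y'}s+\frac{\e_ns}2e_1,\qquad \mathrm dv=s^{-3}|\bn(y')\cdot v|\dd s\dd S(y').
\]
The velocities with $\bn(y')\cdot v=0$ form a null set, by Sard's theorem. The remaining flux thus has the form
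\begin{equation}\label{kernel}
\int_{s_0}^T\int\kappa_n(y;s,y')\,j_n(t-s,y')\dd S(y')\dd s .
\end{equation}
The kernels $\kapp_n$ are bounded and are supported in a bounded set, uniformly in $n$ and $y$. For fixed $y$ they converge almost everywhere, because whether $y'$ is visible from $y$ does not depend on $\e_n$. Since $j_n\rightharpoonup0$, the integral \eqref{kernel} tends to zero for every $(t,y)$. Letting $s_0\to0$, we get $j_n\to0$ in $L^1_{\rm loc}$.

It follows that $B_n\to0$ in $L^1_{\rm loc}$ in the interior, and hence $f_n\to0$ in $L^1_{\rm loc}$. Now observe that $|f_n|\le\min\{|f_n|,g\}+r_n$. So if $\int|f_n(t,x,v)|\dd v$ is small and $n$ is large, then $\|f_n(t,x,\cdot)\|_*$ is small. By \eqref{c3}, the bounded functions
\[
k_n(t,x)=\sup_{|v|\le N+1}|Kf_n(t,x,v)|\le C_N\|f_n(t,x,\cdot)\|_*
\]
tend to zero in $L^1_{\rm loc}$.

\emph{Step 4. Uniform convergence.} For fixed $s$, the map $v\mapsto X(s)$ has Jacobian $s^3$. Hence for large $n$, for every $t\le0$ in a bounded interval and every $x\in\bar\Omega$,
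\[
\int_{|v|\le N}|I_n(t,x,v)|\dd v\le C_Ns_0+C_{N,T,s_0}\int_{t-T}^t\int_\Omega k_n\dd x'\dd t' .
\]
So the left-hand side tends to zero locally uniformly. The same is true of \eqref{kernel}, since $\kappa_n$ is bounded and $j_n\to0$ in $L^1_{\rm loc}$. Thus $j_n\to0$ locally uniformly, and so $B_n\to0$ locally uniformly. We conclude that $\sup_x\int|f_n(0,x,v)|\dd v\to0$. As in Step 3, this gives $\sup_{x,|v|\le R}|Kf_n(0)|\to0$. Therefore $\ell[f_n](0)\to0$, a contradiction.
\end{proof}

\section{\emph{A priori} $L^\infty$ estimates}\label{sec4}

\begin{proposition}\label{main}
There are $\e_0,C>0$ such that the following holds for $0<\e\le\e_0$.

{\rm(a)} Every solution of \eqref{lin} on $[0,T]$ with zero mass satisfies
\[
\sup_{[0,T]}\|f\|\le C\Big(\|f(0)\|+\sup_{[0,T]}\|S\|_\vartheta\Big).
\]

{\rm(b)} Let $(f_h,S_h)$ be a family of such solutions on $[0,\infty)$, with $\|f_h(t)\|+\|S_h(t)\|_\vartheta\le B$ for all $h$ and $t$. Put
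\[
N_\infty=\sup_n\limsup_{t\to\infty}\sup_{h,\,x,\,v\in\cV_n}\frac{|f_h|}m,\qquad
\Sigma_\infty=\sup_n\limsup_{t\to\infty}\sup_{h,\,x,\,v\in\cV_n}\frac{|S_h|}{\vartheta m}.
\]
Then $N_\infty\le C\Sigma_\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. Decomposition.} Let $\chi=\one_{|v|\le R}$. For $t\ge t_0$ we have $f=f_1+f_2$, where
\begin{equation}\label{f1}
\left\{\begin{aligned}
&(\partial_t+v\cdot\nabla_x+\e\partial_{v_1}+\nu)f_1=(1-\chi)Kf+S,\\
&f_1|_{\bn\cdot v<0}=0,\qquad f_1(t_0)=f(t_0),
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{f2}
\left\{\begin{aligned}
&(\partial_t+v\cdot\nabla_x+\e\partial_{v_1}+\nu)f_2=\chi Kf,\\
&f_2|_{\bn\cdot v<0}=\mu_wj[f_1+f_2],\qquad f_2(t_0)=0 .
\end{aligned}\right.
\end{equation}
By \eqref{T} and \eqref{c2}, with suprema over $[t_0,t]$,
\begin{equation}\label{f12}
\begin{aligned}
\|f_1(t)\|&\le C_*\|f(t_0)\|+\tfrac14\sup\|f\|+C_*^2\sup\|S\|_\vartheta,\\
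\|f_2(t)\|&\le C_1\sup\ell[f].
\end{aligned}
\end{equation}
Take $\delta=1/(4C_1)$, and let $L,\eta$ be given by Lemma \ref{memory}. By \eqref{c4}, we can choose $\e_0\le\eta$ and $C_2$ so that
\[
r_0=(m-g)_++\vartheta m/C_2\quad\text{satisfies}\quad\|r_0\|_*\le\eta/2\quad\text{for }\e\le\e_0 .
\]

\emph{Step 2. Proof of} (a). Let $N=\sup\|f\|$ and $\Sigma=\sup\|S\|_\vartheta$. For $t\ge L$, apply Lemma \ref{memory} to $f(t+\cdot)/(N+C_2\Sigma)$ with $r=r_0$. This gives $\ell[f](t)\le\delta(N+C_2\Sigma)$. For $t\le L$, we have $\ell[f](t)\lesssim\|f(t)\|\lesssim\|f(0)\|+\Sigma$ by \eqref{finite}. So \eqref{f12} with $t_0=0$ yields $N\le\frac12N+C(\|f(0)\|+\Sigma)$.

\emph{Step 3. Proof of} (b). Let $\kappa>0$. For each $n$, for all large $t$ and all $h$,
\begin{equation}\label{late}
|f_h|\le(N_\infty+\kappa)m+Bm\one_{\cV_n^c},\qquad |S_h|\le(\Sigma_\infty+\kappa)\vartheta m+B\vartheta m\one_{\cV_n^c}.
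\end{equation}
With $\e$ fixed, $\|(m+\vartheta m)\one_{\cV_n^c}\|_*\to0$ as $n\to\infty$. So for large $n$ and then large $t$, Lemma \ref{memory} applies to $f_h(t+\cdot)$ divided by $N_\infty+\kappa+C_2(\Sigma_\infty+\kappa)$. Here $r$ is $r_0$ plus a term of norm at most $\eta/2$. Letting $\kappa\to0$, we obtain
\[
\limsup_{t\to\infty}\sup_h\ell[f_h](t)\le\delta(N_\infty+C_2\Sigma_\infty).
\]
In the same way, \eqref{late} and \eqref{c3} give $|Kf_h|\le N_\infty\bar Km+o(1)$ as $t\to\infty$, uniformly in $h$, $x$ and bounded $v$.

Now fix $n$ and $T$. Use \eqref{f1}--\eqref{f2} with $t_0=t-T$, at points with $v\in\cV_n$. For $s\le T$ the velocity $V(s)$ stays in some $\cV_{n'}$. The datum $f_h(t_0)$ contributes to $f_1/m$ at most
\[
C_*B\,e^{-A(T)/2}\,\one_{t_b>T}.
\]
This tends to zero as $T\to\infty$, uniformly on $\cV_n$. In Case I the reason is that $\int_0^\infty\br{V(s)}^\gamma\dd s=\infty$. In Case II the reason is that $t_b\le n\operatorname{diam}\omega$. We estimate the other terms as in \eqref{f12}, let $t\to\infty$, and then let $T\to\infty$. Taking the supremum over $n$ gives
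\[
N_\infty\le\tfrac14N_\infty+C_*^2\Sigma_\infty+\tfrac14(N_\infty+C_2\Sigma_\infty).\qedhere
\]
\end{proof}

\section{The nonlinear problem: Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We fix $\eta_1$ small compared with the constants in \eqref{bil}, Lemma \ref{short} and Proposition \ref{main}.

\subsection{Local-in-time existence}
Let $F_0=M+f_0\ge0$, with $\|f_0\|+\e$ small compared with $\eta_1$. On $[t_0,t_0+\tau]$, put $f^0=0$ and define $f^{n+1}$ by
\[
f^{n+1}=\cT\big(f_0,\ Kf^n+Q^+(f^n,f^n)-\nu(f^n)f^{n+1}+\e v_1M,\ j[f^n]\big).
\]
If $\tn{f^n}\le\eta_1$, then by \eqref{T} and \eqref{bil} the right-hand side is a contraction in $f^{n+1}$. So $f^{n+1}$ is well defined. By \eqref{st} and \eqref{bil},
\begin{align*}
\tn{f^{n+1}}&\le C(\|f_0\|+\e)+(\tfrac12+C\eta_1)\tn{f^n}+C\eta_1\tn{f^{n+1}},\\
\tn{f^{n+1}-f^n}&\le(\tfrac12+C\eta_1)\tn{f^n-f^{n-1}}+C\eta_1\tn{f^{n+1}-f^n}.
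\end{align*}
Thus $f^n$ converges to a solution $f$ of \eqref{pert} with
\begin{equation}\label{loc}
\sup_{[t_0,t_0+\tau]}\|f\|\le C(\|f_0\|+\e)\le\eta_1 .
\end{equation}
The function $F^{n+1}=M+f^{n+1}$ is given by \eqref{mild} with $a=\nu(F^n)$, $S=Q^+(F^n,F^n)$, $J=j[F^n]$ and datum $F_0$. By induction $F^n\ge0$, and hence $F=M+f\ge0$.

\subsection{Global existence}
We have $\int Q(F,F)\dd v=0$, and the net flux through the wall is zero. All these integrals converge absolutely by \eqref{c1} and \eqref{c4}. So Green's formula shows that mass is conserved, and $f$ has zero mass if $F_0$ has mass $\rho|\Omega|$.

Suppose that the solution exists on $[0,T]$ with $N=\sup\|f\|\le\eta_1$. Proposition \ref{main}(a), with $S=Q(f,f)+\e v_1M$, gives $N\le C(\|f_0\|+\e+N^2)$. Hence
\begin{equation}\label{glob}
N\le2C(\|f_0\|+\e).
\end{equation}
If $\eta_0$ and $\e_0$ are small enough, \eqref{loc} extends the solution to $[0,T+\tau]$ with norm at most $\eta_1$. Then \eqref{glob} holds on the longer interval. By induction the solution is global and non-negative, and it satisfies \eqref{glob} for all time.

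\subsection{Difference of two solutions}
Let $F$ and $\tilde F$ be solutions with the same mass that stay within $\eta_1$ of $M$. Then $f=F-\tilde F$ has zero mass and solves \eqref{lin} with
\[
S=Q(f,F-M)+Q(\tilde F-M,f),\qquad \|S\|_\vartheta\le C\eta_1\|f\| .
\]
Proposition \ref{main}(a) gives
\begin{equation}\label{lip}
\sup_t\|F(t)-\tilde F(t)\|\le C\|F(0)-\tilde F(0)\| .
\end{equation}
If $\gamma\ge0$, then $\vartheta\ge1$. The function $e^{\lambda t}f$ solves \eqref{lin} with source $e^{\lambda t}(S+\lambda f)$. For small $\lambda$ this source is absorbed as well, and we gain a factor $e^{-\lambda t}$ in \eqref{lip} at time $t$.

For general $\gamma$, consider any family of such pairs. Insert the first bound of \eqref{late} into $S$. The part bounded by $(N_\infty+\kappa)m$ is estimated by \eqref{c1}. By \eqref{c3}, the part bounded by $Bm\one_{\cV_n^c}$ contributes an amount that tends to zero as $n\to\infty$, uniformly on each fixed $\cV_{n_0}$. Hence $\Sigma_\infty\le C\eta_1N_\infty$, and Proposition \ref{main}(b) gives $N_\infty=0$. In other words,
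\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x,\,v\in\cV_n}|F(t)-\tilde F(t)|=0\quad\text{for each }n,
\end{equation}
uniformly over all such pairs.

\subsection{The steady state}
Let $F$ be the solution with $F_0=M$. Apply \eqref{conv} to the pairs $F(\cdot+h)$, $F$ with $h\ge0$. It shows that $F(t)$ converges at every point of $\mathcal D$ to a limit $F_s$. We have $F_s\ge0$, and $\|F_s-M\|\le C\e$ by \eqref{glob}. By dominated convergence $F_s$ has mass $\rho|\Omega|$, and we may pass to the limit in the collision terms, in the flux and in \eqref{mild}. So $F_s$ is a stationary solution.

Its uniqueness follows from \eqref{conv}. A translate of $F_s$ in a periodic direction is another such solution, so it equals $F_s$. This proves Theorem \ref{thm1}.

In Theorem \ref{thm2}, uniqueness follows from \eqref{lip}. The remaining claims follow from \eqref{lip}, its exponential version and \eqref{conv}, applied with $\tilde F=F_s$. The convergence holds in $L^1$ because $|F-F_s|\le2\eta_1m$ and $m$ is integrable. \qed

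\section{Large velocities: Proof of Theorem \ref{thm3}}\label{sec6}

In this section $R\ge1$ is a free variable.

\emph{Upper bounds.} We have $F_s\lesssim m$. In Case I this gives $\mathfrak m(R)\lesssim e^{-\varphi(R)}$. For $-1\le\gamma<1$ we have $\varphi(R)/\Psi(R)\to c_0/(4\e)$, which proves the first inequality in (a). In Case II,
\begin{equation}\label{marg}
\int\beta\dd p\lesssim\br{v_1}^{-2},\qquad \int\beta\dd v_1\lesssim|p|^{-5}\quad\text{for }|p|\ge\tfrac12 .
\end{equation}
Hence $\mathfrak m(R)\lesssim R^{-1}$.

\emph{Lower bounds.} After reducing $\e_0$, we have $F_s\ge M/2$ for $|v|\le2$. If $|v|,|v_*|\le1$, then $|v'|,|v'_*|\le2$. Therefore $Q^+(F_s,F_s)\ge c$ for $|v|\le1$. Also $\nu(F_s)\lesssim\vartheta$ by \eqref{c1}.

Fix $d\in(0,1)$ such that $\Omega_0=\{x:\operatorname{dist}(x,\partial\Omega)>d\}$ is non-empty. Consider the points with
\[
x\in\Omega_0,\qquad R\le v_1\le2R,\qquad 0<|p|\le d\e/(4R).
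\]
At these points $t_b\ge4R/\e$. The times $s$ with $|v_1-\e s|\le\frac12$ form an interval of length $1/\e$ inside $[0,3R/\e]$, and $|V(s)|\le1$ on it. For such $s$,
\[
\int_0^s\nu(F_s)(X,V)\dd s'\le C\int_0^s\vartheta(V)\dd s'\le C\Psi(R)/\e+C .
\]
All terms in \eqref{mild} are non-negative, so
\begin{equation}\label{beam}
F_s(x,v)\ge c\,\e^{-1}e^{-C\Psi(R)/\e}.
\end{equation}
The set of these points has measure at least $cR(\e/R)^2$. Hence
\[
\mathfrak m(R)\ge c\,\e R^{-1}e^{-C\Psi(R)/\e}.
\]
If $\gamma\ge-1$, then $\log R\lesssim\Psi(R)$, and (a) follows. If $\gamma<-1$, then $\Psi$ is bounded, and (b) follows because $\iint|v|F_s=\int_0^\infty\mathfrak m(R)\dd R$. In that case \eqref{beam} also shows that $F_s$ does not tend to zero as $v_1\to\infty$. \qed

\section{Non-existence in the channel: Proof of Theorem \ref{thm4}}\label{sec7}

In the channel $t_b<\infty$ whenever $v_3\ne0$. Here a stationary solution means a function $F\ge0$ in $L^1$ that satisfies, almost everywhere,
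\begin{equation}\label{stat}
F(x,v)=P(t_b)\mu_w(V(t_b))J(X(t_b))+\int_0^{t_b}P(s)\,Q^+(F,F)(X(s),V(s))\dd s .
\end{equation}
The factor $P$ is computed with $a=\nu(F)$, and $J$ is the outgoing flux of the right-hand side. Suppose that $F\ne0$. In this section constants may depend on $F$ and $\e$.

\emph{Step 1. The optical depth is finite.} Extend $F$ by zero outside $\Omega$, and put
\[
\mathsf A(x,u)=\int_\R\nu(F)\big(x+su+\tfrac12\e s^2e_1,\ u+\e se_1\big)\dd s .
\]
This is the optical depth of the whole flight through $(x,u)$. Since $\gamma<-1$, we have $\int_\R|u-w|^\gamma\dd u_1=C|u_\perp-w_\perp|^{\gamma+1}$. Therefore
\[
\int_\Omega\mathsf A(x,u)\dd x\le\frac C\e\iint|u_\perp-w_\perp|^{\gamma+1}F(x',w)\dd w\dd x'.
\]
Since $-1<\gamma+1<0$, integration in $u_2$ gives
\begin{equation}\label{depth}
\int_{-N}^N\int_\Omega\mathsf A(x,u)\dd x\dd u_2\le C_N\quad\text{for all }u_1,u_3\text{ and }N .
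\end{equation}
In particular $\mathsf A<\infty$ on almost every flight.

\emph{Step 2. Positivity.} By \eqref{stat}, the outgoing value at the end of the flight through $(x,v)$ is at least $e^{-\mathsf A}F(x,v)$. So $J>0$ on a set of positive measure in one of the two walls. At any point of the other wall, the outgoing velocities whose flights start in that set have positive measure. By \eqref{stat} and Step 1, $J>0$ almost everywhere on the other wall. Repeating the argument, $J>0$ almost everywhere on both walls. Then \eqref{stat} gives $F>0$ almost everywhere.

\emph{Step 3. Production of nearly parallel particles.} Let
\[
F^\flat=\min\{F,1\}\,\one_{|v|\le2}\,\one_{1/4<x_3<3/4},\qquad q=b_0\,\cG(F^\flat,F^\flat).
\]
Then $q\le Q^+(F,F)$. Moreover $q$ is bounded and is supported in $\{|u|\le3\}$. For $0<\delta\le\frac12$, let $U_\delta=\{u:\delta/2<u_3<\delta\}$. The weak form of the gain term gives
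\[
\int_\Omega\int_{U_\delta}q\dd u\dd x=b_0\iiint F^\flat(x,v)F^\flat(x,v_*)|v-v_*|^\gamma\,\big|\{\sigma:v'\in U_\delta\}\big|\dd v\dd v_*\dd x .
\]
For uniformly distributed $\sigma$, the coordinate $v_3'$ is uniformly distributed on an interval of length $|v-v_*|$ that contains $v_3$ and $v_{*3}$. Keep only the pairs with $v_3>1$ and $v_{*3}<0$. For these, the interval contains $[0,1]$ and has length at most $4$. By Step 2,
\[
\int_\Omega\int_{U_\delta}q\dd u\dd x\ge c\,\delta,
\]
with $c>0$ independent of $\delta$.

\emph{Step 4. Conclusion.} Since $q$ is bounded with bounded support, \eqref{depth} gives $\int_\Omega\int_{U_\delta}q\mathsf A\dd u\dd x\le C\delta$. By Jensen's inequality,
\[
\int_\Omega\int_{U_\delta}q\,e^{-\mathsf A}\dd u\dd x\ge c'\delta ,
\]
with $c'>0$ independent of $\delta$. A particle that starts in the support of $q$ with $u\in U_\delta$ stays in $\Omega$ for a time at least $1/(4\delta)$, and its velocity stays in $U_\delta$. Integrate \eqref{stat} over $\Omega\times U_\delta$, and for each $s$ use $(X(s),V(s))$ as new variables. We obtain
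\[
\int_\Omega\int_{U_\delta}F\dd v\dd x\ge\frac1{4\delta}\int_\Omega\int_{U_\delta}q\,e^{-\mathsf A}\dd u\dd x\ge\frac{c'}4 .
\]
The sets $U_{2^{-i}}$, $i\ge1$, are disjoint. Summing over $i$ contradicts $F\in L^1$. \qed

\appendix
\section{Some useful estimates}\label{app}

We prove Lemma \ref{coll}. Write $u,w$ for the pair $v',v_*'$, so that $|u|^2+|w|^2=|v|^2+|v_*|^2$. Let $E$ be the plane through $v$ orthogonal to $v-w$. Carleman's representation (see \cite{Vi}) states that
\begin{equation}\label{carl}
\begin{aligned}
\cG(F,G)(v)&=C\int_{\R^3}\frac{F(w)}{|v-w|}\int_EG(u)\,|u-w|^{\gamma-1}\dd u\dd w\\
&=C\iint F(w)G(u)\,\delta\big((u-v)\cdot(w-v)\big)\,|u-w|^{\gamma-1}\dd u\dd w,
\end{aligned}
\end{equation}
where $|u-w|^2=|u-v|^2+|w-v|^2$.

Given $v$, call a velocity $w$ \emph{slow} if $|v|\ge1$ and $|w|\le|v|/8$, and \emph{fast} otherwise. A fast velocity satisfies $\br w\ge\br v/8$. We write $F^{\rm s}$ and $F^{\rm f}$ for the corresponding parts of $F$. For $F\ge0$, at the given $v$,
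\begin{equation}\label{sf}
\cG(F,F)\le2\,\cG(F^{\rm s},F)+\cG(F^{\rm f},F^{\rm f}).
\end{equation}

\subsection*{Case I}
The gain of a factor $1/k$ from a polynomial weight is classical \cite{AEP,DL}; we include a proof. Let $\varpi=\br v^{-k}$ with $k\ge64$.

\emph{Step 1. Polynomial weight.} For $u=v+\xi\in E$ we have $v\cdot\xi=w\cdot\xi$, and so $|u|^2=|v|^2-|w|^2+|\xi+w|^2$. For $|w|\le|v|$ this gives
\[
\int_E\varpi(u)\dd u\le\frac{2\pi}{k-2}\big(\br v^2-|w|^2\big)^{1-k/2}.
\]
Also $|u-w|^{\gamma-1}\le|v-w|^{\gamma-1}$. Hence, for $|v|\ge1$ and $0<\kappa\le1/8$,
\begin{equation}\label{poly}
\cG(F\one_{|w|\le\kappa|v|},\varpi)(v)\le\frac Ck(1-\kappa^2)^{-k/2}\|F\|_{L^1}\br v^\gamma\varpi(v),
\end{equation}
with $C$ independent of $k$ and $\kappa$. If $u$ and $w$ are both fast, then $\varpi(u)\varpi(w)\le C_k\varpi(v)\varpi(v_*)$, because the larger of $|u|,|w|$ is at least $|v_*|/\sqrt2$. Since $\nu(\varpi)\lesssim\br v^\gamma$, we get from \eqref{sf} and \eqref{poly} that
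\begin{equation}\label{pp}
\cG(\varpi,\varpi)\le C_k\br v^\gamma\varpi .
\end{equation}

\emph{Step 2. The weight $m$.} The function $\varphi'(r)/r$ is non-increasing, because $\gamma\le1$. So $\varphi$ is a concave increasing function of $r^2$ that vanishes at $0$. It follows that $\varphi(|v|)\le\varphi(|u|)+\varphi(|w|)$. Together with \eqref{pp}, this proves \eqref{c1}.

Since $\varphi(r)\le r^2/3$, the same inequality gives
\[
\cG(M,m)\le Ce^{-\varphi}\,\cG(e^{-|\cdot|^2/6},\varpi).
\]
For $|w|\le|v|/\sqrt k$ use \eqref{poly} with $\kappa=k^{-1/2}$. For $|w|>|v|/\sqrt k$ use $e^{-|w|^2/6}\le C_ke^{-|v|^2/(12k)}\varpi(w)$ and \eqref{pp}. Finally, $M\nu(m)\lesssim M\br v^\gamma$ and $m\ge\varpi g$. Altogether, for $|v|\ge1$,
\[
\bar Km\le\Big(\frac Ck+C_ke^{-|v|^2/(12k)}\Big)\vartheta m .
\]
Choosing $k$ and then $R$ gives \eqref{c2}.

\emph{Step 3. The remaining claims.} Let $\theta=(1-\gamma)/2\in[0,1]$. Then $|u-w|^{\gamma-1}\le|v-w|^{-\theta}|v-u|^{-\theta}$ and $\int_E|v-u|^{-\theta}\varpi(u)\dd u\le C$. So
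\[
\cG(m,r)(v)\lesssim\int|v-w|^{-1-\theta}r(w)\dd w\lesssim\|r\|_{L^1}+\|r\|_{L^4}.
\]
The bound for $\nu(r)$ is immediate, and \eqref{c3} follows since $M\lesssim m$. For \eqref{c4}, note that $m\le\varpi$ and that $m\to\varpi g\le g$ pointwise as $\e\to0$.

\subsection*{Case II}
Since $\gamma<-1$, we have $\int_E|u-w|^{\gamma-1}\dd u=C|v-w|^{\gamma+1}$. Hence, for $F,G\ge0$,
\begin{equation}\label{inf}
\cG(F,G)\le C\|G\|_{L^\infty}\nu(F).
\end{equation}
This gives \eqref{c3}, because $\nu(r)\lesssim\|r\|_{L^1}+\|r\|_{L^4}$. By \eqref{marg}, $(1+|p|^2)\beta$ is integrable. It is also bounded, and \eqref{c4} follows.

For the rest of the proof put $Y=\br v$ and $\beta_Y(z)=(1+Y|z|)^{-3}$ for $z\in\R^2$. Then
\[
\beta(v)=\beta_Y(p),\qquad \beta^{\rm f}(u)\lesssim\beta_Y(u_\perp),\qquad \int\beta_Y\dd z=CY^{-2}.
\]

\emph{Step 1. Collision frequency.} Clearly $\nu(\beta^{\rm s})\lesssim Y^\gamma$. Integrating first along the axis and then rescaling, we find
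\begin{equation}\label{nuf}
\nu(\beta^{\rm f})(v)\lesssim\int_{\R^2}|p-z|^{\gamma+1}\beta_Y(z)\dd z\lesssim Y^{-3-\gamma}.
\end{equation}
Thus $\nu(m)\lesssim Y^\gamma+\e Y^{-3-\gamma}\le\vartheta$.

\emph{Step 2. One slow partner.} We claim that
\begin{equation}\label{slow}
\cG(F^{\rm s},\beta)(v)\lesssim\|F\|_{L^1}Y^{\gamma-4}.
\end{equation}
Let $w$ be slow and $a=v-w$, so that $\frac78|v|\le|a|\le\frac98|v|$. For $u\in E$ we have $u\cdot a=v\cdot a\ge\frac78|v|^2$. Hence $|u|\ge\frac79|v|$ and $|u-w|\gtrsim|u|$.

On the part of $E$ where $|u_\perp|\ge|v|/8$, we have $\beta(u)\lesssim(Y|u|)^{-3}$. This part contributes $O(Y^{\gamma-5})$ to the inner integral in \eqref{carl}.

On the rest of $E$ we have $|u_1a_1|\ge\frac12|v|^2$. So the area element satisfies
\[
\mathrm du=\frac{|a|}{|a_1|}\dd u_\perp\lesssim\frac{|u|}Y\dd u_\perp .
\]
This part contributes at most $CY^{-1}\int|u|^\gamma\beta_Y(u_\perp)\dd u_\perp\lesssim Y^{\gamma-3}$. Dividing by $|a|$ proves \eqref{slow}.

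If $Y|p|\ge1$, then $|p|\beta\gtrsim|p|^{-2}Y^{-3}\ge Y^{-5}$. If $Y|p|\le1$, then $\beta\ge1/8$. In either case,
\begin{equation}\label{room}
Y^{\gamma-4}\lesssim Y^{\gamma+1}\big(|p|+Y^\gamma\big)\beta(v).
\end{equation}

\emph{Step 3. Two fast partners.} We claim that
\begin{equation}\label{fast}
\cG(\beta^{\rm f},\beta^{\rm f})(v)\lesssim\big(|p|+Y^{-3-\gamma}\big)\beta(v).
\end{equation}
If $Y|p|\le1$, this follows from \eqref{inf} and \eqref{nuf}. Let $Y|p|\ge1$. On the set where $|u_\perp|\ge|p|/4$ we have $\beta^{\rm f}(u)\lesssim\beta(v)$, and again \eqref{inf} and \eqref{nuf} apply. By symmetry the same holds where $|w_\perp|\ge|p|/4$.

On the remaining set, $h:=(u_\perp-p)\cdot(w_\perp-p)\ge|p|^2/4$. Use the second form of \eqref{carl}, and integrate first in $\xi=u_1-v_1$ and $\zeta=w_1-v_1$:
\[
\iint\delta(\xi\zeta+h)\,(\xi^2+\zeta^2)^{\frac{\gamma-1}2}\dd\xi\dd\zeta=Ch^{\frac{\gamma-1}2}\lesssim|p|^{\gamma-1}.
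\]
The integrals of $\beta_Y$ in $u_\perp$ and $w_\perp$ give a factor $Y^{-4}$. So this set contributes at most a constant times
\[
|p|^{\gamma-1}Y^{-4}=(Y|p|)^{\gamma+1}\,Y^{-2-\gamma}\,|p|^{-2}Y^{-3}\lesssim|p|\beta(v).
\]
Here we used $-2<\gamma<-1$. This proves \eqref{fast}.

\emph{Step 4. Conclusion.} By \eqref{inf}, $\cG(g^{\rm f},\beta)\lesssim\nu(g^{\rm f})\lesssim e^{-c|v|^2}$. Combining this with \eqref{sf} and \eqref{slow}--\eqref{fast}, we get
\[
\e\,\cG(g,\beta)\lesssim Y^{\gamma+1}\vartheta m,\qquad \e^2\,\cG(\beta,\beta)\lesssim\vartheta m .
\]
Also $\cG(g,g)=Cg\,\nu(g)\lesssim Y^\gamma g$. Together with Step 1, these bounds prove \eqref{c1}.

The integral of $e^{-|w|^2/6}$ over any sphere is bounded by an absolute constant. So its mean over a sphere of diameter $|v-v_*|$ is $O(\br{v-v_*}^{-2})$. Since $M(w)g(u)=Cg(v)g(v_*)e^{-|w|^2/6}$, we obtain
\[
\cG(M,g)\lesssim g(v)\int|v-v_*|^\gamma\br{v-v_*}^{-2}g(v_*)\dd v_*\lesssim Y^{\gamma-2}g .
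\]
Therefore $\bar Km\lesssim\big(Y^{-2}+Y^{\gamma+1}+e^{-|v|^2/6}\big)\vartheta m$. As $\gamma+1<0$, this gives \eqref{c2} for large $R$. \qed

\end{document}
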